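\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ff}{\tfrac{4}{5}}
\newcommand{\tw}{\tfrac{2}{3}}
\newcommand{\tf}{\tfrac{2}{5}}
\newcommand{\of}{\tfrac{1}{15}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pr}{\par\vspace{2mm}\noindent{\bf [Proof]}\qquad}
\newcommand{\prend}{\hspace*{\fill}{\bf Q.E.D.}\par\vspace{3mm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{The 3-state Potts automorphism of order 3\\ from one linear identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyamoto proved that a sub VOA isomorphic to $L(\ff,0)\oplus L(\ff,3)$
defines an automorphism of order 3 (or 1) of any vertex operator algebra
(VOA) containing it. We give a short proof that assumes no fusion rule and
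constructs no lattice VOA. Its main step is a linear identity among the
eigenvalues of the weight 3 vector on the top levels of three modules.
\end{abstract}

\section{Introduction}
Conway \cite{C} attached idempotents of the Griess algebra to certain
elements of the monster simple group. Miyamoto \cite{M1} interpreted such
idempotents as halves of Virasoro elements of sub VOAs, and showed that an
Ising model $L(\frac12,0)$ inside a VOA gives an automorphism of order at
most 2. In \cite{M2} he found the analogue of order 3. There the Ising
model is replaced by the 3-state Potts model
$W(0)=L(\ff,0)\oplus L(\ff,3)$, whose modules were classified by Kitazume,
Miyamoto and Yamada.

\begin{thm}[\cite{KMY}]\label{kmy}
The VOA $W(0)$ is rational. Up to isomorphism it has six irreducible
modules, which decompose under $L(\ff,0)$ as
$$\begin{array}{ll}
W(0)\cong L(\ff,0)\oplus L(\ff,3),\quad &
W(\tf)\cong L(\ff,\tf)\oplus L(\ff,\tfrac75),\\[1mm]
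W(\tw,\pm)\cong L(\ff,\tw), & W(\of,\pm)\cong L(\ff,\of).
\end{array}$$
For $h=\tw,\of$, the contragredient module of $W(h,+)$ is $W(h,-)$.
\end{thm}

Give $W(0)$ and $W(\tf)$ the \emph{charge} $q=0$, and give $W(h,\pm)$ the
charge $q=\pm1$. Our purpose is a new proof of the main theorem of
\cite{M2}.

\medskip\noindent{\bf Theorem A}\qquad
{\it Let $V$ be a VOA with a sub VOA $W\cong W(0)$. Then $V$ is a direct sum
of irreducible $W$-modules, and the linear map $\tau_W$ which is
$e^{2\pi iq/3}$ on every irreducible $W$-submodule of charge $q$ is an
automorphism of $V$.}
\medskip

As in \cite{M2}, a sub VOA has the vacuum, the vertex operators and the
grading inherited from $V$, but it may have its own Virasoro element. An
automorphism is a linear bijection preserving the vacuum, the grading and
all products $u_nv$. In \S4 we also show that $\tau_W$ fixes the Virasoro
element of $V$ under a mild hypothesis, which cannot be dropped.

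Reversing the signs in both pairs $W(h,\pm)$ only inverts $\tau_W$, but the
relative choice of signs matters. In \cite{M2} it is fixed by the rule
\begin{equation}\label{sign}
W(\tw,+)\times W(\tf)=W(\of,+).
\end{equation}
We fix it by the condition (\ref{good}) below, which can be arranged
without knowing any fusion rule. Since (\ref{sign}) implies (\ref{good})
(Remark \ref{agree}), we obtain the theorem with Miyamoto's signs.

The earlier proofs known to us first determine the whole fusion table of
$W(0)$. Miyamoto bounds it from above by the fusion rules of $L(\ff,0)$
\cite{Wa}, and from below by computing intertwining operators in a
generalized VOA attached to the lattice $\sqrt2A_2$. The table also follows
from the work of Dong and Wang \cite{DW} on parafermion VOAs, which uses
affine and lattice fusion rules together with quantum dimensions. For
$W$-algebras it was computed from the Verlinde formula in \cite{FKW}.

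Theorem A, however, needs only that intertwining operators conserve charge
modulo 3. We prove this directly, and we neither use nor recompute the
table. The four modules $W(h,\pm)$ are irreducible for the Virasoro
algebra, so their first level above the top is one-dimensional. This gives
the linear identity (\ref{ward}), which settles every case but one. A
quadratic equation settles the last. Apart from Theorem \ref{kmy}, which is
needed to state the result, we use only basic properties of modules and
intertwining operators \cite{FHL}.

Restricting three-point functions by null vectors is a classical idea
\cite{BPZ}, developed for the $W_3$ algebra in \cite{BPT,BW,Wt}. In
particular, Lemma \ref{linear} is a version of the constraint imposed by
two null vectors of level one, studied in Toda theory by Kanno, Matsuo and
Shiba \cite[Appendix D]{KMS}. Our contribution is the observation that it
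gives Theorem A almost at once.

The passage from products in $V$ to intertwining operators of $W$ is
Miyamoto's idea \cite[Theorems 2.2 and 5.1]{M2}. We prove what we need of
it in \S5.

\section{Preliminary results and the weight 3 vector}
Let $e$ be the Virasoro element of $W=W(0)$, and let $J$ be a highest weight
vector of $L(\ff,3)\subset W$. Write
$$Y(e,z)=\sum_n L(n)z^{-n-2},\qquad Y(J,z)=\sum_n J(n)z^{-n-3},$$
so that $[L(m),J(n)]=(2m-n)J(m+n)$. An eigenvector of $L(0)$ is
\emph{primary} if it is killed by all $L(n)$ with $n>0$.

By Theorem \ref{kmy}, the top level of an irreducible $W$-module $M$ is a
line $\C v_M$. Define $h_M$ and $j_M$ by
$$L(0)v_M=h_Mv_M,\qquad J(0)v_M=j_Mv_M.$$
Under the pairing of $M$ with its contragredient $M'$, the adjoints of
$L(n)$ and $J(n)$ are $L(-n)$ and $-J(-n)$. Hence $j_{M'}=-j_M$. In
particular $j_M=0$ for the self-dual modules $W(0)$ and $W(\tf)$. We call
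the other four modules \emph{charged}.

Let $I$ be an intertwining operator of type $\binom{C}{B\ \,A}$ among
irreducible $W$-modules. For a primary vector $b\in B$ of weight $k$, the
commutator formula gives
\begin{equation}\label{Lcom}
[L(n),I(b,z)]=z^n\Bigl(z\frac{d}{dz}+(n+1)k\Bigr)I(b,z).
\end{equation}
For $b=v_B$ it also gives
\begin{equation}\label{Jcom}
\begin{split}
[J(n),I(b,z)]={}&z^{n+2}I(J(-2)b,z)+(n+2)z^{n+1}I(J(-1)b,z)\\
&+\tbinom{n+2}{2}\,j_B\,z^nI(b,z).
\end{split}
\end{equation}

\begin{lmm}\label{top}
Assume that $I\ne0$ and that $C$ is charged. If $b\in B$ is a nonzero
primary vector, then $I(b,z)v_A$ has a nonzero component in the top level
of $C$.
\end{lmm}

\pr
First, $I(b,z)v_A\ne0$. This is \cite[Proposition 11.9]{DL}, and we recall
the argument. If $I(b,z)a=0$ and $u\in W$, then
$(x-z)^NI(b,z)Y(u,x)a=0$ for large $N$ by locality. We may cancel
$(x-z)^N$, since the powers of $x$ are bounded below. Thus the kernel of
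$I(b,z)$ is a submodule of $A$. By the Jacobi identity,
$\{b'\in B: I(b',z)=0\}$ is a submodule of $B$. As $A$ and $B$ are
irreducible, $I(b,z)v_A=0$ would force $I=0$.

By (\ref{Lcom}), the coefficient of the lowest power of $z$ in $I(b,z)v_A$
is primary. Since $C$ is an irreducible Virasoro module, this coefficient
lies in the top level.
\prend

\begin{lmm}\label{levelone}
If $M$ is charged, then $j_M\ne0$ and
$J(-1)v_M=\dfrac{3j_M}{2h_M}L(-1)v_M$.
\end{lmm}

\pr
The top component of $Y(J,z)v_M$ is $j_Mz^{-3}v_M$. It is nonzero by Lemma
\ref{top}, applied to the action of $W$ on $M$ with $b=J$. The weight
$h_M+1$ subspace of $M$ is spanned by $L(-1)v_M$, so
$J(-1)v_M=\kappa L(-1)v_M$ for some $\kappa\in\C$. Applying $L(1)$ gives
$3j_M=2h_M\kappa$.
\prend

We can now fix the signs. Put $r=j_{W(2/3,+)}/j_{W(1/15,+)}\neq0$.
Exchanging the names of $W(\of,+)$ and $W(\of,-)$ replaces $r$ by $-r$. So
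we may and do choose the names in such a way that
\begin{equation}\label{good}
r\notin\{26,\,-\tfrac{10}{37}\}.
\end{equation}
The proof of Theorem A applies to any choice with this property.

\section{A selection rule for fusion}
Call a triple $(M^1,M^2,M^3)$ of irreducible $W$-modules \emph{coupled} if
there is a nonzero intertwining operator $I$ of type
$\binom{(M^1)'}{M^3\ \,M^2}$. This property is invariant under all
permutations of the triple \cite[Propositions 5.4.7 and 5.5.2]{FHL}. We
write $v^i,h_i,j_i,q_i$ for the top vector, the two eigenvalues and the
charge of $M^i$.

If $M^1$ is charged, Lemma \ref{top} allows us to normalize $I$ so that
\begin{equation}\label{three}
\langle v^1,I(v^3,z)v^2\rangle=z^s,\qquad s=h_1-h_2-h_3.
\end{equation}
The exponent is determined by (\ref{Lcom}) with $n=0$.

\begin{lmm}\label{linear}
If $(M^1,M^2,M^3)$ is coupled and $M^1,M^2$ are charged, then
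\begin{equation}\label{ward}
2j_3=\Bigl(1+3\,\frac{h_2-h_3}{h_1}\Bigr)j_1
+\Bigl(1+3\,\frac{h_1-h_3}{h_2}\Bigr)j_2.
\end{equation}
\end{lmm}

\pr
For a mode $X$, let $\gamma(X)$ be the value at $z=1$ of the monomial
$\langle v^1,[X,I(v^3,z)]v^2\rangle$. By (\ref{Jcom}), $\gamma(J(n))$ is a
polynomial in $n$ of degree at most 2, and its coefficient of $n^2$ is
$j_3/2$. Taking the second difference,
\begin{equation}\label{diff}
j_3=\gamma(J(1))-2\gamma(J(0))+\gamma(J(-1)).
\end{equation}
We evaluate the right side by letting the modes act on $v^1$ and $v^2$.
Clearly $\gamma(J(0))=-j_1-j_2$. The modes $J(-1)$ and $L(-1)$ contribute
only through $v^2$. The modes $J(1)$ and $L(1)$ contribute only through
$v^1$, on which they act as $-J(-1)$ and $L(-1)$. Since
$\gamma(L(n))=s+(n+1)h_3$ by (\ref{Lcom}), Lemma \ref{levelone} gives
\begin{align*}
\gamma(J(-1))&=\frac{3j_2}{2h_2}\,\gamma(L(-1))
=\frac{3j_2}{2h_2}(h_1-h_2-h_3),\\
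\gamma(J(1))&=-\frac{3j_1}{2h_1}\,\gamma(L(1))
=\frac{3j_1}{2h_1}(h_2-h_1-h_3).
\end{align*}
Substituting in (\ref{diff}) yields (\ref{ward}).
\prend

\begin{lmm}\label{quadratic}
If $M^1$ is charged, then $(M^1,W(\tf),W(\tf))$ is not coupled.
\end{lmm}

\pr
Suppose that it is. The vector $(L(-1)^2-\frac65L(-2))v^2$ is killed by
$L(1)$ and $L(2)$, so it is zero in $L(\ff,\tf)$. Insert it in place of
$v^2$ in (\ref{three}) and commute the modes to the left by (\ref{Lcom}).
Since $s=h_1-\ff$, we get
$$0=s(s-1)+\tfrac65\bigl(s-\tf\bigr)=h_1\bigl(h_1-\tfrac75\bigr).$$
This is impossible for $h_1=\tw,\of$.
\prend

\begin{thm}\label{charge}
If $(M^1,M^2,M^3)$ is coupled, then $q_1+q_2+q_3\equiv0\pmod 3$.
\end{thm}

\pr
If $M^3=W(0)$, then $I(\vac,z)$ is a nonzero $W$-homomorphism
$M^2\to(M^1)'$, independent of $z$, and so $q_2=-q_1$. We may therefore
assume that $W(0)$ does not occur in the triple. There is nothing to prove
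if no module is charged, and Lemma \ref{quadratic} excludes exactly one
being charged. After a permutation, two cases remain.

\medskip\noindent
{\it Case 1: $(h_1,h_2,h_3)=(\tw,\of,\tf)$.}
Here $j_3=0$, and (\ref{ward}) reads $0=-\frac12j_1+13j_2$. Thus
$j_1=26j_2$. Since $r\ne26$, we have $q_2=-q_1$, as required.

\medskip\noindent
{\it Case 2: $M^1,M^2$ are charged and $h_1=h_2=h$.}
Here (\ref{ward}) reads
$$2j_3=(4-3h_3/h)(j_1+j_2),$$
and the first factor is nonzero because $h_3\ne\frac89,\frac4{45}$.
If $q_2=-q_1$, then $j_2=-j_1$. Hence $j_3=0$, and $q_3=0$ by Lemma
\ref{levelone}. If $q_2=q_1$, then $j_3=(4-3h_3/h)j_1\ne0$, so $M^3$ is
charged. Compare this value of $j_3/j_1$ with the value it would have if
$q_3=-q_1$:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|}
\hline
(h,h_3) & h_3=h & (\of,\tw) & (\tw,\of)\\
\hline\hline
4-3h_3/h & 1 & -26 & 37/10\\
\hline
j_3/j_1\ \mbox{ if }q_3=-q_1 & -1 & -r & -1/r\\
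\hline
\end{array}$$
By (\ref{good}), the two values differ in every column. Hence
$q_1=q_2=q_3$.
\prend

\begin{rmk}\label{agree}\rm
If the signs satisfy (\ref{sign}), then $(W(\tw,+),W(\of,-),W(\tf))$ is
coupled. The relation $j_1=26j_2$, which did not use (\ref{good}), gives
$r=-26$. So (\ref{good}) holds for Miyamoto's signs.

Although the proof does not need it, only one relative choice of signs
satisfies (\ref{good}). Indeed, $W(0)$ is the $W_3$ algebra of central
charge $\ff$ \cite{FZ}. For a suitable normalization of $J$, its
commutation relations give $J(1)J(-1)v_M=\frac1{120}h_M(80h_M+3)v_M$. With
Lemma \ref{levelone} this gives $540j_M^2=h_M^2(80h_M+3)$ for charged $M$,
whence $r=\pm26$.
\end{rmk}

\section{Automorphisms}
Let $\omega$ be the Virasoro element of $V$. We prove Theorem A with a
supplement about $\omega$.

\medskip\noindent{\bf Theorem A}\qquad
{\it If $W\cong W(0)$ is a sub VOA of $V$, then $V$ is a direct sum of
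irreducible $W$-modules and $\tau_W$ is an automorphism of $V$. Moreover,
$\tau_W\omega=\omega$ if $\tau_W$ is trivial on $\bigoplus_{n\le0}V_n$, for
example if $V$ is of CFT type.}

\pr
Decompose $V$ as in Theorem \ref{module} below. Then $\tau=\tau_W$ is well
defined, preserves the grading and fixes $\vac\in W$. Let $A,B,C$ be
summands, and suppose that some product $b_na$ with $a\in A$, $b\in B$ has
a nonzero component in $C$. By Theorem \ref{module}, $(C',A,B)$ is coupled.
By Theorem \ref{charge}, $q_C\equiv q_A+q_B\pmod3$. Hence
$\tau(b_na)=(\tau b)_n(\tau a)$, and $\tau$ is an automorphism.

For the supplement, put $d=\tau\omega-\omega\in V_2$ and $y=L(1)d$. Both
lie in the sum of the charged submodules. On this sum $L(0)$ has no
integer eigenvalue, and by hypothesis the sum meets $V_n$ trivially for
$n\le0$. In particular $L(1)y=0$ and $L(n)d=0$ for $n\ge2$. Since $\tau$
preserves the grading, $d_1=\tau\omega_1\tau^{-1}-\omega_1=0$, and skew
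symmetry gives $0=d_1e=L(0)d-\omega_0y$. Applying $L(1)$ and using
$[L(1),\omega_0]=2L(0)$, we get $(L(0)+1)y=2L(0)y$. Thus $y=0$, so
$L(0)d=0$, and so $d=0$.
\prend

\begin{rmk}\rm
The equality $\tau_W\omega=\omega$ is also clear under the common
assumption $L(0)(\omega-e)=0$. It is not discussed in \cite{M2}, and it
can fail if nothing is assumed. Let $U$ be the Heisenberg VOA of rank one
and $N$ a Fock module of lowest weight $-\of$. Form the VOA
$(W\otimes U)\oplus P$ with $P=W(\of,+)\otimes N$ and zero products on
$P\times P$ (see \cite{Li}). For $0\ne v\in P_0$, the vector
$\omega+\omega_0^2v$ is another Virasoro element with the same grading and
translation operator, and $\tau_W$ moves it.
\end{rmk}

\section{$V$ as a sub VOA-module}
This section is independent of \S\S2--4. Rationality has its usual meaning:
every $\Z_{\ge0}$-graded weak module is a direct sum of irreducible
modules. As before, $L(n)=e_{n+1}$ for the Virasoro element $e$ of $W$.

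\begin{thm}\label{module}
Let $W$ be a rational sub VOA of $V$. Then $V$ is a direct sum of
irreducible $W$-submodules which are graded subspaces of $V$, with the
following property. If $A,B,C$ are summands and some product $b_na$ with
$a\in A$, $b\in B$ has a nonzero component in $C$, then there is a nonzero
intertwining operator of type $\binom{C}{B\ \,A}$.
\end{thm}

\pr
Since $W_m\subset V_m$, a shift of the grading makes $V$ a
$\Z_{\ge0}$-graded weak $W$-module. So $L(0)$ is diagonalizable on $V$. It
commutes with $\omega_1$, and hence $K=\omega_1-L(0)$ is diagonalizable.
For $u\in W_m$ we have
$$[\omega_1,u_n]=(m-n-1)u_n=[L(0),u_n],$$
so the eigenspaces of $K$ are $W$-modules. Decompose each of them into
irreducibles. On a summand $A$, the operator $K$ is a scalar $k_A$, and
therefore $A$ is a graded subspace of $V$.

Let $p:V\to C$ be the projection and put $F(b,z)=p\,Y(b,z)|_A$ for
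$b\in B$. Then $F\ne0$, and $F$ inherits the truncation condition and the
Jacobi identity from $V$. It remains to arrange the derivative property.
Subtract the second of the identities
\begin{align*}
[\omega_1,Y(b,z)]&=z\tfrac{d}{dz}Y(b,z)+Y(\omega_1b,z),\\
[L(0),Y(b,z)]&=zY(L(-1)b,z)+Y(L(0)b,z)
\end{align*}
from the first, restrict to $A$ and apply $p$. With $k=k_A+k_B-k_C$, the
result is
$$F(L(-1)b,z)=\Bigl(\frac{d}{dz}+\frac{k}{z}\Bigr)F(b,z).$$
Hence $z^kF(\cdot,z)$ is a nonzero intertwining operator of the required
type.
\prend

\end{document}
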